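# A short proof of the cotype 2 estimate for operators on $\ell_\infty^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery-Smith and Talagrand proved that the Rademacher cotype 2 constant of an operator on $\ell_\infty^N$ is at most $c\log\log N$ times its $(2,1)$-summing norm. We give an elementary, self-contained proof, based on the second moment of a single averaged Riesz product. It yields the optimal factor $\sqrt{\log\log N}$ with explicit constants. It uses no Sudakov minoration, chaining, concentration of measure or decomposition theorem.

## 1. Introduction

Scalars are real and logarithms are natural. We regard $\ell_\infty^N$ as the space of functions on $\Omega=\{1,\dots,N\}$, and $\varepsilon_1,\varepsilon_2,\dots$ are independent uniform signs. Let $T:\ell_\infty^N\to Y$ be a linear operator into a Banach space. Its *cotype 2 constant* $K^{(2)}(T)$ and its *$(2,1)$-summing norm* $\pi_{2,1}(T)$ are the least constants such that

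$$
\Big(\sum_s\|Tx_s\|^2\Big)^{1/2}\le K^{(2)}(T)\,\mathbb E\Big\|\sum_s\varepsilon_sx_s\Big\|_\infty,
\qquad
\Big(\sum_s\|Tx_s\|^2\Big)^{1/2}\le \pi_{2,1}(T)\,\Big\|\sum_s|x_s|\Big\|_\infty
$$

for all finite families $x_1,\dots,x_S\in\ell_\infty^N$. The second definition is the usual one, because $\|\sum_s|x_s|\|_\infty=\sup_{\|x^*\|\le1}\sum_s|x^*(x_s)|$.

The main theorem of Montgomery-Smith and Talagrand [MT, Theorem 2] states that there is a universal constant $c$ with

$$
K^{(2)}(T)\le c\,\log\log N\;\pi_{2,1}(T)\qquad(N\ge3).\tag{1}
$$

We prove the following, which implies (1) since $\log\log N\ge\log\log3>0$.

**Theorem.** *For every $N\ge3$, every Banach space $Y$ and every operator $T:\ell_\infty^N\to Y$,*

$$
K^{(2)}(T)\le 2\sqrt2\,\big(6+\sqrt{\log\log N}\,\big)\,\pi_{2,1}(T).
$$

### Previous results

Inequality (1) first appeared in Montgomery-Smith's thesis [M1], whose abstract describes the method as "delicate averaging arguments". The published proof [MT] starts from Pisier's factorization theorem [P]. Its main input is Talagrand's Sudakov-type minoration for Rademacher processes, quoted from [LT]. This is used to split each vector into three parts at every step of an induction through the dimensions $2^{2^k}$.

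The optimal order $\sqrt{\log\log N}$ is also known. The lower bound comes from Talagrand [T1]; see the final section of [MT]. The upper bound combines two theorems on the Gaussian cotype 2 constant $\beta^{(2)}(T)$:

$$
\beta^{(2)}(T)\le c\sqrt{\log\log N}\,\pi_{2,1}(T),
\qquad
K^{(2)}(T)\le c\max\{\beta^{(2)}(T),\pi_{2,1}(T)\}.
$$

The first is due to Montgomery-Smith [M2] and rests on the majorizing measure theorem. The second is due to Talagrand [T2] and rests on a weak form of the Bernoulli conjecture. It also follows from the full conjecture, proved by Bednorz and Latała [BL]; see [T3, §19.1]. Liu and Zadik [LZ] and Bednorz, Martynek and Meller [BMM] have recently given more direct proofs of the Bednorz–Latała theorem. Even with these, this route requires a structure theorem for general Rademacher processes, followed by the Gaussian estimate.

### What is new

The contribution is the proof; the order of the bound was known. The lemma of Section 2, which uses only the Cauchy–Schwarz inequality and convexity, replaces the minoration theorem and the induction of [MT]. For the optimal bound, it replaces both the majorizing measure theorem and the Bernoulli decomposition. The vectors $x_s$ are never decomposed, and the iterated logarithm arises as $\int_e^N dt/(t\log t)$.

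The only other ingredients are two classical facts: a special case of Pisier's theorem, and Kahane's inequality. Their short proofs are included in Section 4, so the proof of the Theorem depends on none of the references.

Testing a Rademacher sum against a Riesz product is a classical device from the theory of lacunary series; see [CL, Lemma 2.3] for a recent use in another cotype problem. Writing the second moment of a mixture of product densities as a double integral is standard in statistics; see [IS]. The function $t^2/\log t$ below is dual to the Orlicz function $t^2\log t$ of [M2]. The step that I have not found in the literature is the normalization (2) together with the pointwise estimate (4).

## 2. The Riesz product lemma

**Lemma.** *Let $\mu$ be a probability measure on $\Omega$. Let $\varphi_s:\Omega\to\mathbb R$ and $h_s:\Omega\to[e,\infty)$ for $1\le s\le S$, and let $W:\Omega\to(0,\infty)$ satisfy, pointwise,*

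$$
\max_s|\varphi_s|\le W,\qquad \sum_s\frac{\varphi_s^2}{\log h_s}\le W^2. \tag{2}
$$

*Then for all $x_1,\dots,x_S\in\ell_\infty^N$, with $X=\sum_s\varepsilon_sx_s$,*

$$
\sum_s\int\varphi_sx_s\,d\mu\le
\bigg[\Big(\int W\,d\mu\Big)^2+\sum_s\Big(\int|\varphi_s|\sqrt{h_s}\,d\mu\Big)^2\bigg]^{1/2}
\big(\mathbb E\|X\|_\infty^2\big)^{1/2}.
$$

*Proof.* Put

$$
u_s=\frac{\varphi_s}{W},\qquad F=W\prod_s(1+\varepsilon_su_s),\qquad Z=\int F\,d\mu .
$$

Then $F\ge0$ because $|u_s|\le1$, and $\mathbb E(\varepsilon_sF)=\varphi_s$ by independence. Hence

$$
\sum_s\int\varphi_sx_s\,d\mu=\mathbb E\int FX\,d\mu\le\mathbb E\big(Z\|X\|_\infty\big)\le(\mathbb EZ^2)^{1/2}\big(\mathbb E\|X\|_\infty^2\big)^{1/2}.
$$

It remains to bound $\mathbb EZ^2$. Let unprimed functions be evaluated at $\omega\in\Omega$ and primed functions at $\omega'\in\Omega$. By independence,

$$
\mathbb EZ^2=\iint WW'\prod_s(1+u_su_s')\,d\mu(\omega)\,d\mu(\omega'). \tag{3}
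$$

Fix $\omega,\omega'$ and set

$$
p_s=\frac{|u_su_s'|}{\sqrt{\log h_s\,\log h_s'}}.
$$

By (2) and Cauchy–Schwarz, $\sum_sp_s\le1$. Since $1\le\sqrt{\log h_s\log h_s'}\le\frac12(\log h_s+\log h_s')$, we also have

$$
p_s\le|u_su_s'|\le p_s\log\sqrt{h_sh_s'} .
$$

Now use the convexity of the exponential, placing the remaining weight $1-\sum_sp_s$ at $0$:

$$
\prod_s(1+u_su_s')\le\exp\Big(\sum_sp_s\log\sqrt{h_sh_s'}\Big)
\le1+\sum_sp_s\sqrt{h_sh_s'}
\le1+\sum_s|u_su_s'|\sqrt{h_sh_s'} . \tag{4}
$$

So the integrand in (3) is at most $WW'+\sum_s|\varphi_s|\sqrt{h_s}\cdot|\varphi_s'|\sqrt{h_s'}$. The double integral of this expression is the bracket in the statement. $\square$

## 3. Proof of the Theorem

We use the following two facts, proved in Section 4.

**Fact A** (Pisier [P]). *If $\pi_{2,1}(T)=1$, there is a probability measure $\nu$ on $\Omega$ such that $\|Tx\|^2\le2\nu(A)$ whenever $A\subset\Omega$ and $|x|\le\mathbf 1_A$.*

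**Fact B** (Kahane's inequality, with the constant of Latała and Oleszkiewicz [LO]). *In any normed space, $X=\sum_s\varepsilon_sx_s$ satisfies $\mathbb E\|X\|^2\le2(\mathbb E\|X\|)^2$.*

By homogeneity, assume that $\pi_{2,1}(T)=1$ and consider $x_1,\dots,x_S$ with $\sum_s\alpha_s^2=1$, where $\alpha_s=\|Tx_s\|$. Let $\mu$ be the average of $\nu$ and the uniform probability measure on $\Omega$. Then $\nu\le2\mu$, and every point has $\mu$-mass at least $1/(2N)$.

Choose $y_s^*$ in the unit ball of $Y^*$ with $y_s^*(Tx_s)=\alpha_s$, and define $f_s:\Omega\to\mathbb R$ by

$$
y_s^*(Tx)=2\int f_sx\,d\mu\qquad(x\in\ell_\infty^N).
$$

**Step 1: estimates for $f_s$.** Fact A, applied to $x=\mathbf 1_A\operatorname{sgn}f_s$, gives $\int_A|f_s|\,d\mu\le\sqrt{\mu(A)}$. Taking for $A$ the whole space, a single point, and the set $\{|f_s|>t\}$, we obtain

$$
\int|f_s|\,d\mu\le1,\qquad |f_s|\le\sqrt{2N}\le N,\qquad \int_{\{|f_s|>t\}}|f_s|\,d\mu\le\frac1t\quad(t>0). \tag{5}
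$$

For the last inequality, note that its left side $I$ satisfies $I^2\le\mu(|f_s|>t)\le I/t$.

Put $h_s=\max(e,|f_s|)$, so that $e\le h_s\le N$. If $\psi\ge0$ is nondecreasing and $C^1$ on $[e,N]$, then $\psi(h_s)=\psi(e)+\int_e^N\psi'(t)\mathbf 1_{\{|f_s|>t\}}\,dt$. Thus (5) gives

$$
\int|f_s|\,\psi(h_s)\,d\mu\le\psi(e)+\int_e^N\frac{\psi'(t)}t\,dt .
$$

Take first $\psi(t)=\sqrt t$. Then take $\psi(t)=t/\log t$, for which $0\le\psi'(t)\le1/\log t$, and use $f_s^2\le|f_s|h_s$. We get

$$
\int|f_s|\sqrt{h_s}\,d\mu\le\sqrt e+\frac1{\sqrt e},
\qquad
\int\frac{f_s^2}{\log h_s}\,d\mu\le e+\log\log N. \tag{6}
$$

**Step 2: applying the Lemma.** Let

$$
\varphi_s=\alpha_sf_s,\qquad
W=1+\sum_s|\varphi_s|\mathbf 1_{\{|\varphi_s|>1\}}+\Big(\sum_s\frac{\varphi_s^2}{\log h_s}\Big)^{1/2}.
$$

Then (2) holds. By (5) with $t=1/\alpha_s$, we have $\int|\varphi_s|\mathbf 1_{\{|\varphi_s|>1\}}\,d\mu\le\alpha_s^2$; this is trivial if $\alpha_s=0$. Together with (6), Cauchy–Schwarz and $\sum_s\alpha_s^2=1$, this gives

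$$
\int W\,d\mu\le2+\sqrt{e+\log\log N},
\qquad
\sum_s\Big(\int|\varphi_s|\sqrt{h_s}\,d\mu\Big)^2\le\Big(\sqrt e+\frac1{\sqrt e}\Big)^2 .
$$

Since $2+2\sqrt e+1/\sqrt e<6$, the square root of the bracket in the Lemma is at most $6+\sqrt{\log\log N}$. The Lemma and Fact B now give

$$
1=\sum_s\alpha_s\,y_s^*(Tx_s)=2\sum_s\int\varphi_sx_s\,d\mu
\le2\sqrt2\,\big(6+\sqrt{\log\log N}\,\big)\,\mathbb E\Big\|\sum_s\varepsilon_sx_s\Big\|_\infty .
$$

This is the assertion of the Theorem. $\square$

## 4. Proofs of the two classical facts

These are the arguments of [P] and [LO], specialized to what we need.

*Proof of Fact A.* First, the supremum defining $\pi_{2,1}(T)$ is attained. For fixed $S$, the set $\{(x_s):\sum_s|x_s|\le1\}$ is a product of $N$ unit balls of $\ell_1^S$. The convex function $\sum_s\|Tx_s\|^2$ is maximized at a vertex, which is a family of disjointly supported $\{0,\pm1\}$-valued vectors. After deleting zero vectors, there are only finitely many such families over all $S$.

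So there are $z_1,\dots,z_m$ with $\sum_i|z_i|\le1$ and $\sum_i\|Tz_i\|^2=1$. Choose $\xi_i\in Y^*$ with $\|\xi_i\|=\|Tz_i\|$ and $\xi_i(Tz_i)=\|Tz_i\|^2$. Define a signed measure of total mass $1$ by

$$
\nu(A)=\sum_i\xi_i\big(T(\mathbf 1_Az_i)\big).
$$

If $|x|\le\mathbf 1_A$, then $|x|+\sum_i|\mathbf 1_{A^c}z_i|\le1$. By Cauchy–Schwarz and $\pi_{2,1}(T)=1$,

$$
1-2\nu(A)\le(1-\nu(A))^2=\nu(A^c)^2\le\sum_i\|T(\mathbf 1_{A^c}z_i)\|^2\le1-\|Tx\|^2 .
$$

Hence $\|Tx\|^2\le2\nu(A)$. Taking $x=0$ shows that $\nu\ge0$. $\square$

*Proof of Fact B.* Put $M(\varepsilon)=\|X(\varepsilon)\|$, and let $\varepsilon^{(s)}$ be $\varepsilon$ with its $s$-th sign reversed. Since $\sum_sX(\varepsilon^{(s)})=(S-2)X(\varepsilon)$, the triangle inequality gives

$$
\sum_sM(\varepsilon^{(s)})\ge(S-2)M(\varepsilon).
$$

Multiply by $M(\varepsilon)$ and take expectations. In terms of the Walsh expansion $M=\sum_{B\subset\{1,\dots,S\}}c_B\prod_{s\in B}\varepsilon_s$, the result is $\sum_B(S-2|B|)c_B^2\ge(S-2)\sum_Bc_B^2$. Equivalently, $\sum_B|B|c_B^2\le\mathbb EM^2$. As $M$ is even, $c_B=0$ when $|B|=1$. Therefore

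$$
2\big(\mathbb EM^2-(\mathbb EM)^2\big)\le\sum_B|B|c_B^2\le\mathbb EM^2,
$$

that is, $\mathbb EM^2\le2(\mathbb EM)^2$. $\square$

## 5. Remarks

**Where the gain comes from.** With the obvious weight $W=1+(\sum_s\varphi_s^2)^{1/2}$, the product in (3) is at most $e$. But (5) only gives $\int f_s^2\,d\mu=O(\log N)$, so this choice leads to the factor $\sqrt{\log N}$. The Lemma lets us divide $f_s^2$ by $\log h_s$, which turns $\int dt/t$ into $\int dt/(t\log t)$. The price is a moment of $f_s$ of order $3/2$, and that is bounded independently of $N$.

**Complex scalars.** Restrict $T$ to real vectors, which does not increase $\pi_{2,1}$, and apply the Theorem to the real and imaginary parts of the $x_s$. This gives the complex case with twice the constant.

**The corollary of [MT].** Jameson [J] constructed nonzero operators on $\ell_\infty^N$ whose 2-summing norm satisfies $\pi_2(T)\ge c^{-1}\sqrt{\log N}\,\pi_{2,1}(T)$. By the Theorem and rescaling, there are $T_k:\ell_\infty^{N_k}\to Y_k$ with $K^{(2)}(T_k)\le2^{-k}$ and $\pi_2(T_k)\ge k$. Their direct sum maps the $C(K)$-space $(\bigoplus_k\ell_\infty^{N_k})_\infty$ into $(\bigoplus_kY_k)_2$. It has cotype 2 and is not 2-summing.
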